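\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bD}{\bar D}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\sint}{\int\! {\rm d}^3\underline{x}\;}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{flushleft}
{\LARGE\bf Quantization of the Third Family of {\mathversion{bold}$N=2$} Supersymmetric KdV Hierarchies}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We quantize the third family of $N=2$ supersymmetric $n$-KdV hierarchies. For every $n\ge2$ and every noncritical level, the quantum $N=2$ $\cW_n$ algebra has commuting supersymmetric local charges of all positive integer spins, which reduce to the known hamiltonians in the classical limit. They are built from a chiral and an antichiral quantum Lax operator, both of order $-1-\hbar$. The construction extends to the KP type hierarchy.
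\end{abstract}

\section{Introduction}

Three families of supersymmetric $n$-KdV hierarchies share the classical $N=2$ $\cW_n$ algebra as their Poisson structure \cite{LM,BIKP,BKS}. Two of them were treated in \cite{DG1}. The Lax operator of the third was found by Krivonos and Sorin \cite{KS}. Delduc and Gallot \cite{DG} then proved that its flows, and those of the KP type hierarchy containing it, are generated by hamiltonians in involution for a quadratic bracket.

This bracket has a well known quantization \cite{Ito}, and one may ask whether the hamiltonians survive it. For $n=2$ the quantum theory has been studied in \cite{MW,Zeitlin,KL}. For larger $n$, conserved currents of low spin were computed in the Toda theories with a fermionic affine root system \cite{GPZ}. The closest earlier work is that of Fendley, Lerche, Mathur and Warner \cite{FLMW}, who obtained the conserved currents of perturbed level one Kazama--Suzuki models from a bosonic $\cW$ algebra with vanishing central charge. We borrow this idea. By level-rank duality their models include simple quotients of the $N=2$ $\cW_n$ algebra, but only at a discrete set of central charges $c<3(n-1)$, whereas the classical limit is $c\to\infty$. We were also guided by the fact that the $N=2$ $\cW_\infty$ algebra contains two commuting bosonic $\cW_\infty$ algebras \cite{GLPZ,CKLSS}, although our proofs do not use it. We know of no earlier quantization of the third family for $n\ge3$.

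In this note we give such a quantization for all $n$, all spins and all noncritical levels. The hamiltonian formulation of \cite{DG} is recovered as its classical limit. First, we single out a subalgebra of triangular fields in the free field realization, and show that such a field is determined by its diagonal part. Second, we continue the charges of Feigin and Frenkel \cite{FF} to Lax operators of arbitrary order, using the methods of Proch\'azka and Rap\v c\'ak \cite{Pro,PR}. Third, we write down two products of fractional powers of first order operators and lift them to the $N=2$ $\cW_n$ algebra. One lift is chiral and the other antichiral. They have the same charges, which are therefore supersymmetric.

In the last part we compute the classical limit and extend the result to the KP type hierarchy.

\section{The third family: quantum theory}

\noindent{\bf The classical hierarchy.}
We identify a superfield with its lowest component. Then $D$ and $\bD$ are odd derivations with $D^2=\bD^2=0$ and $\{D,\bD\}=\partial$, and $\sint a=\int\bD Da$, where a bare integral is over $x$. In $[D\cL]$ the derivative acts on the coefficients of $\cL$ only. Put $r=n-1$ and
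\begin{equation}
\cL=\partial^r+\sum_{l\ge1}U_l\partial^{r-l},\qquad
L=\{D,\cL\bD\cL^{-1}\},\qquad \bar L=\cL^{-1}L\cL .
\end{equation}
The flows and hamiltonians of \cite{KS,DG} are
\begin{equation}
\partial_k\cL=(L^k)_+\cL-\cL(\bar L^k)_+,\qquad H_k=\frac1k\int\res L^k .
\label{flows}
\end{equation}
This is the KP type hierarchy. The third $n$-KdV hierarchy is its reduction $\cL=\cL_+$, which we consider until further notice.

\para{Free fields.}
Let $\cO$ be the ring of rational functions of $\hbar$ regular at $\hbar=0$. ``Generic $\hbar$'' will mean that scalars are extended to ${\mathbb C}(\hbar)$. Let $F$ be the vertex superalgebra over $\cO$ generated by bosons $p_i,q_i$ of weight $1$ and fermions $\xi_i,\eta_i$ of weight $\frac12$, $1\le i\le r$, with
\begin{gather}
p_i(x)q_l(y)\sim\frac{\hbar\,\delta_{il}}{(x-y)^2},\qquad
\xi_i(x)\eta_l(y)\sim\frac{\hbar\,\delta_{il}}{x-y},\\
D\xi_i=\bD\eta_i=0,\qquad \bD\xi_i=p_i,\qquad D\eta_i=q_i .
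\end{gather}
Its elements are Wick ordered differential polynomials. We write $a_{(m)}b$ for the coefficient of $(x-y)^{-m-1}$ in $a(x)b(y)$, and $(ab)=a_{(-1)}b$. For two free bosons, $\langle a,b\rangle$ stands for $a_{(1)}b$. The products $\hbar^{-1}a_{(m)}b$, $m\ge0$, lie in $F$ and give the Poisson bracket at $\hbar=0$. A local charge $\int a$ is a class modulo total derivatives, and it acts by $a_{(0)}$. It has spin $k$ if $a$ has weight $k+1$. We write $a\equiv b$ when $\int a=\int b$.

With $P_0=q_{r+1}=\eta_{r+1}=0$, we set
\begin{gather*}
P_i=p_1+\dots+p_i,\qquad \chi_i=\xi_1+\dots+\xi_i,\qquad v_i=q_{i+1}-q_i,\qquad \zeta_i=\eta_i-\eta_{i+1},\\
s_i=P_i+q_i,\qquad j_i=\eta_i\xi_i,\qquad b_i=s_i+j_i,\qquad \bar b_i=s_i+\zeta_i\chi_i,\\
f_i=\bD b_i=\eta_i'-p_i\eta_i,\qquad t_i=Df_i=q_i'+\eta_i\xi_i'-p_iq_i .
\end{gather*}
The quantum $N=2$ $\cW_n$ algebra is the joint kernel $\cW\subset F$ of the screening operators
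\begin{equation}
S_i=\oint\xi_i\,e^{\int p_i},\qquad \bar S_i=\oint\zeta_i\,e^{\int v_i},\qquad 1\le i\le r .
\end{equation}
It is stable under $D$ and $\bD$, since the integrands are $De^{\int p_i}$ and $-\bD e^{\int v_i}$. For generic $\hbar$ it is the principal $\cW$ algebra of $sl(n|n-1)$ at level $-1-1/\hbar$ \cite{Genra}, which is freely generated by $r$ supermultiplets of weights $1,\dots,r$ \cite{KW}. Its central charge is $3(n-1)(1+n/\hbar)$. At a particular value of $\hbar$ we specialize those elements of $\cW$ which are polynomial in $\hbar$.

Generators are given by the Miura transformation \cite{Ito}. With $D_i=D+\chi_i$ and $\bD_i=\bD+\eta_i$, it reads
\begin{equation}
D\cL\bD=D\,\bD_1D_1\cdots\bD_rD_r\,\bD .
\label{miura}
\end{equation}
Put $D_0=D$ and $\bD_{r+1}=\bD$. From $D_i^2=\bD_i^2=0$ and $\{D_i,\bD_i\}=\partial+s_i$ we get
\[
D_{i-1}\bD_iD_i=(\partial+b_i-\xi_i\bD)D_i,\qquad
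\bD_iD_i\bD_{i+1}=\bD_i(\partial+\bar b_i-D\circ\zeta_i).
\]
Hence, for some differential operators $\Gamma$ and $\bar\Gamma$ in $\partial$,
\begin{gather}
\prod_{i=1}^r(\partial+b_i-\xi_i\bD)=\cL+\Gamma\bD,\qquad
[D\cL]=\cL\chi_r+\Gamma(\partial+P_r),\label{prod}\\
\prod_{i=1}^r(\partial+\bar b_i-D\circ\zeta_i)=\cL+D\circ\bar\Gamma,\label{mirror}
\end{gather}
where $i$ increases from left to right. In particular
\begin{equation}
U_1=\sum_ib_i,\qquad U_2=\sum_{i<l}(b_ib_l-\xi_if_l)+\sum_l(l-1)b_l' .
\label{U12}
\end{equation}

The quantum fields $U_l$ are these same polynomials, Wick ordered. Equation (\ref{prod}) writes them as products of derivatives of $b_i,\xi_i,p_i,f_i$ with distinct labels $i$. The only contractions between such factors are c-numbers, and each factor is killed by all the $S_l$. Equation (\ref{mirror}) does the same for the $\bar S_l$, with $\bar b_i,\zeta_i,v_i,D\bar b_i$. Thus $U_l\in\cW$. The linear part of $U_l$ is
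\begin{equation}
\partial^{l-1}\sum_i\left[\binom{i-1}{l-1}q_i+\left(\binom rl-\binom{i-1}l\right)p_i\right].
\label{lin}
\end{equation}
The linear parts of $U_l$, $DU_l$, $\bD U_l$, $D\bD U_l$ and of their derivatives are therefore independent. So the ordered monomials in these fields are independent at $\hbar=0$, and by counting they form a basis of $\cW$ over $\cO$.

We shall need the two twisted conformal vectors
\begin{equation}
T=-\hbar^{-1}D\bD U_1=-\hbar^{-1}\sum_it_i,\qquad
\bar T=\hbar^{-1}\bD DU_1=T+\hbar^{-1}U_1' .
\end{equation}
Let $a$ have weight $k+1$ and contain as many $\xi$'s as $\eta$'s. By skew-symmetry,
\begin{equation}
\Theta(a):=\partial^{-1}(a_{(0)}T)=ka+\sum_{m\ge2}\frac{(-\partial)^{m-1}}{m!}\,T_{(m)}a .
\label{theta}
\end{equation}
This field depends only on $\int a$, and it is a density for $k\int a$. We define $\bar\Theta$ in the same way from $\bar T$, and use the same formula in any algebra with a conformal vector.

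\para{Statement of the result.}
{\it For every $n\ge2$ there are fields $h_k\in\cW$ of weight $k=1,2,\dots$, polynomial in $\hbar$, such that the charges $I_k=\sint h_k$ and the flows $\partial_k=\hbar^{-1}[I_k,\,\cdot\,]$ have the following properties.
\begin{enumerate}
\item[{\rm(a)}] The $I_k$ commute with each other and with both supersymmetries. None of them vanishes at any value of $\hbar$.
\item[{\rm(b)}] At $\hbar=0$ one has $I_k=H_k$, the flows are those of {\rm(\ref{flows})}, and the Poisson bracket is the quadratic bracket of {\rm\cite{DG}}.
\item[{\rm(c)}] One has $\partial_kU_1=kh_k'$, and hence $k\,\partial_lh_k=l\,\partial_kh_l$.
\end{enumerate}
The first two charges are}
\begin{equation}
I_1=\sint U_1,\qquad I_2=\sint Y,\qquad Y=U_2-\tfrac12(U_1U_1).
\label{I12}
\end{equation}
Property (c) is the quantum form of the relation by which the $\tau$-function of \cite{DG} generates the hamiltonian densities.

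\para{Triangular fields.}
Give $\xi_i$ the degree $\epsilon_i$ and $\eta_i$ the degree $-\epsilon_i$, where $(\epsilon_i)$ is the standard basis of ${\mathbb Z}^r$. Let $Q$ be the cone generated by the $\epsilon_i-\epsilon_{i+1}$. We call a field triangular if all its homogeneous components have their degree in $Q$, and we denote by $\pi$ the projection on degree zero. Contractions preserve the degree, so $\pi$ is a homomorphism on triangular fields. The triangular elements of $\cW$ form a subalgebra $\cW^+$, closed under the operations $\hbar^{-1}a_{(m)}b$, $m\ge0$. It contains the $U_l$, $\hbar T$ and $\hbar\bar T$.

We shall show that {\it $\pi$ is injective on $\cW^+$, and also on the triangular fields of the classical limit of $\cW$.} The first statement follows from the second after dividing by a power of $\hbar$. So let $a\neq0$ be a triangular classical field of $\cW$, and let $a_\mu$ be a nonzero component whose degree $\mu$ is minimal for the order defined by $Q$. It suffices to prove that $\mu_i\le\mu_{i+1}$ for all $i<r$, because the only nondecreasing element of $Q$ is zero.

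Fix $i$, and write $p=p_{i+1}$, $v=v_i$. To first order in $\hbar$, and with the exponentials removed, the screening operators are odd derivations. Let $\sigma$ be the one given by $S_{i+1}$, and $\tau$ the part of degree $-\epsilon_i$ of the one given by $\bar S_i$. They are defined by
\begin{gather*}
\sigma\partial=(\partial+p)\sigma,\qquad\sigma\eta_{i+1}=1,\qquad\sigma q_{i+1}=-\xi_{i+1},\\
\tau\partial=(\partial+v)\tau,\qquad\tau\xi_i=1,\qquad\tau p_i=-\tau p_{i+1}=\eta_i,
\end{gather*}
and vanish on the other generators. The rest of $\bar S_i$ has degree $-\epsilon_{i+1}$, so minimality gives $\sigma a_\mu=\tau a_\mu=0$. The even derivation $e=\sigma\tau+\tau\sigma$ vanishes on all undifferentiated generators and satisfies
\[
e\partial=(\partial+p+v)e-\xi_{i+1}\tau-\eta_i\sigma .
\]
Now grade by the number of fermionic factors. Let $\sigma_-,\tau_-$ be the parts which lower this number by one, and $e_0$ the part of $e$ which preserves it. No part of $e$ lowers it, since $\{\sigma_-,\tau_-\}=0$. The part $\tilde a$ of $a_\mu$ with the fewest fermions is thus killed by $\sigma_-$, $\tau_-$ and $e_0$.

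Replace the derivatives of positive order of $\eta_{i+1}$ and $\xi_i$ by the variables
\[
\alpha_m=(\partial-p-v)^m(\eta_{i+1}'-p\eta_{i+1}),\qquad
\beta_m=(\partial-p-v)^m(\xi_i'-v\xi_i),\qquad m\ge0 .
\]
In these variables $\sigma_-=\partial/\partial\eta_{i+1}$ and $\tau_-=\partial/\partial\xi_i$, so $\tilde a$ contains neither $\eta_{i+1}$ nor $\xi_i$. The recursion for $e$ gives
\[
e_0=-\sum_{m\ge0}\left(\eta_i^{(m)}\frac{\partial}{\partial\alpha_m}+\xi_{i+1}^{(m)}\frac{\partial}{\partial\beta_m}\right).
\]
This is the lowering operator of an $sl(2)$ for which $(\alpha_m,\eta_i^{(m)})$ and $(\beta_m,\xi_{i+1}^{(m)})$ are doublets. The $sl(2)$ weight of $\tilde a$ is $\mu_i-\mu_{i+1}$. In a finite dimensional representation, a vector killed by the lowering operator has nonpositive weight. This proves the claim.

\para{Bosonic Lax operators of arbitrary order.}
From now on we put
\begin{equation}
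\nu=-1-\hbar,\qquad K=\hbar(1+\hbar).
\end{equation}
Take $m$ bosons with $\langle X_a,X_b\rangle=K\delta_{ab}$. The coefficients of
\[
\Lambda=\;:\!(\partial+X_1)\cdots(\partial+X_m)\!:\;=\sum_{l\ge0}V_l\partial^{m-l},\qquad V_0=1,
\]
freely generate the $\cW$ algebra of $gl(m)$ \cite{FL,FF}. We need its continuation in $m$ \cite{Pro}, and we give the argument in order to control the denominators.

In $V_l$, the coefficient of a monomial in the bosons with labels $a_1<a_2<\cdots$ is a polynomial in these labels. Form products of the $V_l$, and keep only the monomials whose labels are at most $M$. By Wick's theorem their coefficients are polynomials in $\hbar$ and in $m\ge M$, because contracted labels are summed over intervals. At $\hbar=0$, and for $M$ larger than the weight, the truncated ordered monomials in the $V_l$ and their derivatives are linearly independent and do not depend on $m$. By Cramer's rule the structure constants are then rational in $(m,\hbar)$, with denominators equal to $1$ at $\hbar=0$.

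We may thus replace $m$ by a parameter $\lambda$. Any identity of bounded weight which holds for all large integers holds for all $\lambda$; we call this continuation. It shows that we obtain a vertex algebra $W[\lambda]$ with free generators $V_l$, $l\ge1$, and that $\Lambda\mapsto\Lambda_1\Lambda_2$ is a homomorphism $W[\lambda_1+\lambda_2]\to W[\lambda_1]\otimes W[\lambda_2]$.

For $\lambda\ne0$, set
\[
\Lambda^0=\sum_{l\ge0}V_l\,(\partial-V_1/\lambda)^{\lambda-l}=\partial^\lambda+\sum_{l\ge2}u_l\partial^{\lambda-l},
\]
where $V_1$ and its derivatives act by their creation modes. For integer $\lambda$ this replaces $X_a$ by $X_a-V_1/\lambda$. By continuation, the $u_l$ lie in the commutant $W^0[\lambda]$ of $V_1$, and they generate it freely near $(\lambda,\hbar)=(-1,0)$. Its conformal vector is $-u_2/K$, with central charge
\[
(\lambda-1)\bigl(1-\lambda(\lambda+1)/K\bigr)=-(\lambda-1)(\lambda-\hbar)(\lambda-\nu)/K .
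\]

Let $\lambda\in\{1,\hbar,\nu\}$, with $\hbar$ generic. Then $W[\lambda]$ is the tensor product of the Heisenberg algebra of $V_1$ and of $W^0[\lambda]$. The second factor has no field of weight one, and its weight two part is spanned by a conformal vector of central charge zero. This vector lies in the radical of the invariant bilinear form \cite{Li}, which is a proper ideal and must then contain all fields of positive weight. Hence we may set all $u_l$ to zero. This gives the fractional Miura factors of \cite{PR},
\[
\Lambda\mapsto\;:\!(\partial+y)^\lambda\!:\;=\;:\!e^{-\int y}\partial^\lambda e^{\int y}\!:\,,\qquad y=V_1/\lambda,\qquad\langle y,y\rangle=K/\lambda .
\]
Multiplying such factors, we obtain a homomorphism of $W^0[\lambda]$, $\lambda=\sum\lambda_a$, defined by
\begin{equation}
\Lambda^0\mapsto\;:\!\prod_a(\partial+y_a)^{\lambda_a}\!:\,,
\label{word}
\end{equation}
whenever $\lambda_a\in\{1,\hbar,\nu\}$ and the bosons $y_a$ satisfy
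\begin{equation}
\langle y_a,y_b\rangle=K\left(\frac{\delta_{ab}}{\lambda_a}-\frac1\lambda\right),\qquad\sum_a\lambda_ay_a=0 .
\label{gram}
\end{equation}
Expanding the product (\ref{word}) gives
\begin{align}
u_2&=-\frac12\sum_a\lambda_ay_a^2+\sum_a\Bigl(\frac{\lambda_a}2+\sum_{b<a}\lambda_b\Bigr)\lambda_ay_a',\label{u2}\\
u_3&\equiv\frac13\sum_a\lambda_ay_a^3-\sum_{a<b}\lambda_a\lambda_b\,y_ay_b' .\label{u3}
\end{align}

We also note that
\begin{equation}
\hbar^{-1}(u_3)_{(1)}u_l=-(l+1)u_{l+1}+(\mbox{monomials in }u_2,\dots,u_l\mbox{ and derivatives})+O(\hbar).
\label{gen}
\end{equation}
Indeed, for integer $\lambda$ the field $u_l$ equals $(-1)^{l-1}\sum X_a^l/l$ up to derivative terms and products of power sums, and one contraction gives (\ref{gen}). Thus $W^0[\nu]$ is generated over $\cO$ by $u_2$ and $u_3$, if the operations $\hbar^{-1}a_{(m)}b$ are allowed.

\para{Bosonic charges.}
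We use the following theorem of Feigin and Frenkel \cite{FF}. For generic $\hbar$, consider the local charges of $m$ traceless bosons which commute with the operators
\[
\oint\exp\Bigl((1+\hbar)^{-1}\!\int(X_{a+1}-X_a)\Bigr),\qquad a\in{\mathbb Z}/m{\mathbb Z}.
\]
They commute with each other and have densities in the $\cW$ algebra of $sl(m)$. Up to scale there is exactly one for each spin $k$ not divisible by $m$, and it deforms $\int\res(\Lambda^0)^{k/m}$. The one of spin two is necessarily $\int u_3$.

We now continue these charges to $W^0[\lambda]$, with coefficients regular at $(\lambda,\hbar)=(-1,0)$. At $\hbar=0$, the classical theory \cite{Dickey} and continuation show that the charges $\frac1k\int\res(\Lambda^0)^{k/\lambda}$ are in involution and generate the flows
\begin{equation}
\Lambda^0\mapsto-\lambda^{-1}\bigl[((\Lambda^0)^{k/\lambda})_+,\Lambda^0\bigr].
\label{agd}
\end{equation}
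The linear term of their density is $u_{k+1}/\lambda$, up to derivatives.

No nonzero classical charge without linear term is conserved by the second flow. To see this, write $(\Lambda^0)^{1/\lambda}=\partial+\sum_{l\ge1}a_l\partial^{-l}$. Up to a factor, the linearized flow is $a_l\mapsto a_l''+2a_{l+1}'$. Represent $a_l^{(m)}$ by $x^my^{l-1}$. A charge of degree $d$ in the fields then becomes a symmetric polynomial in $d$ pairs $(x_i,y_i)$, restricted to $\sum x_i=0$. The linearized flow multiplies it by $\sum(x_i^2+2x_iy_i)$, which is nonzero on this hyperplane for $d\ge2$. Applying this to the part of lowest degree proves the assertion.

Choose a basis of the charges of spin $k$ consisting of $\int u_{k+1}$ and of nonlinear monomials. Look for $\iota_k=\lambda^{-1}\int u_{k+1}+(\mbox{nonlinear terms})$ with $\hbar^{-1}[\int u_3,\iota_k]=0$. We have just seen that this linear system has an injective matrix at $(-1,0)$. By the theorem it has a solution for all large integers $\lambda$. Cramer's rule and continuation give a unique solution, regular at $(-1,0)$, and
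\begin{equation}
[\iota_k,\iota_l]=0,\qquad \iota_k|_{\hbar=0}=\frac1k\int\res(\Lambda^0)^{k/\lambda}.
\label{iota}
\end{equation}

These charges are cyclic: {\it the images of $\iota_k$ under $\Lambda\mapsto\Lambda_1\Lambda_2$ and $\Lambda\mapsto\Lambda_2\Lambda_1$ act in the same way on $W[\lambda_1]\otimes W[\lambda_2]$.} For large integers $\lambda_1,\lambda_2$, the two images differ by a cyclic permutation of the bosons. This permutes the operators in the theorem, and so multiplies $\iota_k$ by a root of unity. The root is $1$, because at $\hbar=0$ the integrated residue is invariant under conjugation. The general case follows by continuation.

\para{Quantum Lax operators.}
We return to $F$, where $\langle j_i,j_l\rangle=\hbar^2\delta_{il}$. For generic $\hbar$, introduce the bosons
\[
b_i=s_i+j_i,\qquad w_i=s_i-j_i/\hbar\quad(1\le i\le r),\qquad z_i=P_i+q_{i+1}\quad(0\le i\le r).
\]
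The pairing of any two distinct ones is $\hbar=-K/\nu$. Their norms are $\hbar+K$, $\hbar+K/\hbar$ and $\hbar+K/\nu$ respectively, and $\sum b_i+\hbar\sum w_i+\nu\sum z_i=0$. They thus satisfy (\ref{gram}) with exponents $1,\hbar,\nu$, and the total order is $r+r\hbar+(r+1)\nu=\nu$. Put
\begin{align*}
B&=(\partial+b_1)\cdots(\partial+b_r),\\
M&=(\partial+z_r)^\nu(\partial+w_r)^\hbar(\partial+z_{r-1})^\nu\cdots(\partial+w_1)^\hbar(\partial+z_0)^\nu .
\end{align*}
The products $:\!BM\!:$ and $:\!MB\!:$ define two homomorphisms $\phi$ and $\bar\phi$ from $W^0[\nu]$ to $F$, for generic $\hbar$. Here $j_i$ is normal ordered as a boson. Their images need not lie in $\cW$. We shall show that they lie in $\pi(\cW^+)$.

Dropping the label $i$, the bosonization formula reads
\begin{equation}
:\!\exp\Bigl(\hbar^{-1}\!\int_y^xj\Bigr)\!:\;=1+\hbar^{-1}(x-y):\!\eta(x)\xi(y)\!:\,.
\label{bos}
\end{equation}
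It gives
\[
\eta'\xi=\frac{j'}2+\frac{j^2}{2\hbar},\qquad
\eta\xi'=\frac{j'}2-\frac{j^2}{2\hbar},\qquad
\xi'\eta'\equiv\frac{j^3}{3\hbar^2},\qquad
t=q'-pq+\frac{j'}2-\frac{j^2}{2\hbar}.
\]

Let us evaluate (\ref{u2}) and (\ref{u3}) for $:\!BM\!:$. The power sums follow from
\begin{gather*}
b^2+\hbar w^2=-\nu\Bigl(s^2+\frac{j^2}\hbar\Bigr),\qquad
b^3+\hbar w^3=-\nu\Bigl(s^3+\frac{3sj^2}\hbar-\frac{(1-\hbar)j^3}{\hbar^2}\Bigr),\\
\sum s_i^2-\sum z_i^2=2\sum p_iq_i,\qquad
\sum s_i^3-\sum z_i^3=3\sum p_iq_i(p_i+q_i+2P_{i-1}).
\end{gather*}
The bracket in (\ref{u2}) equals $i-\frac12$ for $b_i$, $i-1-\frac\hbar2$ for $w_i$, and $i+\frac\nu2$ for $z_i$. The last sum in (\ref{u2}) is therefore $-\nu\sum(q_i'+\frac12j_i')$. The factors lying strictly between $b_i$ and $w_i$ have $\sum\lambda_ay_a=\nu P_i$. The last sum in (\ref{u3}) thus splits into $r$ sums of the same form, over the four ordered fields $b_i,\ \nu P_i,\ \hbar w_i,\ \nu z_{i-1}$, and it is equivalent to
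\[
\nu\sum_i\bigl((1-\hbar)q_ip_i'+(2q_i+j_i)P_{i-1}'-j_i(q_i-p_i)'\bigr).
\]
Collecting terms, we find
\begin{gather}
\phi(u_2)=\nu\hbar T,\qquad \phi(u_3)\equiv\nu\sum_i(\Omega_i+2P_{i-1}t_i),\label{phi}\\
\Omega=-pq(p+q)-\frac{(p+q)j^2}{\hbar}+(1-\hbar)\Bigl(\frac{j^3}{3\hbar^2}+pq'\Bigr)+j(q-p)' .\nonumber
\end{gather}
Exchanging $B$ and $M$ adds $\nu U_1'$ to $u_2$ and leaves $\int u_3$ unchanged. Hence $\bar\phi(u_2)=\nu\hbar\bar T$ and $\bar\phi(u_3)\equiv\phi(u_3)$.

On the other hand, consider the fields $Z=-D\bD Y$ and $\bar Z=\bD DY=Z+Y'$ of $\cW$, with $Y$ as in (\ref{I12}). From (\ref{U12}),
\[
Y=-\frac12\sum_i(b_ib_i)-\sum_{i<l}\xi_if_l+\sum_l(l-1)b_l' .
\]
Using $Db_i=\chi_i'+q_i\xi_i$ and $(b_if_i)-(f_ib_i)=\hbar f_i'$, we obtain, up to a linear combination of the $t_i'$,
\begin{equation}
Z=\sum_i\Bigl[\bigl((\xi_i'+q_i\xi_i)f_i\bigr)+\bigl((p_i+q_i+j_i)t_i\bigr)+2P_{i-1}t_i\Bigr]+2\sum_{i<l}\xi_i'f_l .
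\label{Z}
\end{equation}
So $Z$ and $\bar Z$ are triangular, and $\pi$ removes the last sum. Wick's theorem and (\ref{bos}) give
\begin{align*}
\bigl((\xi'+q\xi)f\bigr)&\equiv\Bigl(1+\frac\hbar2\Bigr)\xi'\eta'+p\eta\xi'-q\eta'\xi+pqj-\hbar pq'\\
&\equiv\frac{(2+\hbar)j^3}{6\hbar^2}+\frac{(p-q)j'}2-\frac{(p+q)j^2}{2\hbar}+pqj-\hbar pq',\\
\bigl((p+q+j)t\bigr)&\equiv(p+j)q'-pq(p+q+j)-\frac{(p+q+j)j^2}{2\hbar}+\frac{(p+q)j'}2 .
\end{align*}
The sum of these two expressions is equivalent to $\Omega$. Comparing with (\ref{phi}), we reach the key identity
\begin{equation}
\phi(u_3)\equiv\bar\phi(u_3)\equiv\nu\,\pi(Z).
\label{key}
\end{equation}

In $W^0[\nu]$ we have $\Theta(u_3)=2u_3+\gamma u_2'$ for some $\gamma\in\cO$. The map $\phi$ sends the conformal vector $-u_2/K$ to $T$, and $\pi$ commutes with $\Theta$. Therefore
\begin{equation}
\phi(u_2)=\pi(\nu\hbar T),\qquad \phi(u_3)=\pi\bigl(\tfrac12\nu\,\Theta(Z)-\tfrac12\gamma\nu\hbar\,T'\bigr).
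\label{lift}
\end{equation}
Both arguments of $\pi$ belong to $\cW^+$ and are killed by $D$. By (\ref{gen}), $\phi$ then maps all of $W^0[\nu]$ into $\pi(\cW^+\cap\ker D)$. The same argument applies to $\bar\phi$, with $\bar T$, $\bar Z$ and $\bD$. Since $\pi$ is injective, we obtain two homomorphisms over $\cO$,
\begin{equation}
\rho=\pi^{-1}\phi,\qquad\bar\rho=\pi^{-1}\bar\phi\;:\;W^0[\nu]\longrightarrow\cW^+,\qquad D\rho=0,\qquad\bD\bar\rho=0 .
\end{equation}
The operators $\rho(\Lambda^0)$ and $\bar\rho(\Lambda^0)$, of order $-1-\hbar$, are the chiral and antichiral quantum Lax operators.

\para{Conserved quantities.}
Let $d\in\cW^+$ be the difference of the images under $\rho$ and $\bar\rho$ of a density of $\iota_k$. By cyclicity, the zero mode of $\pi(d)$ kills $T=-\phi(u_2)/K$. Hence $\pi\Theta(d)=0$, so that $\Theta(d)=0$, and (\ref{theta}) shows that $d\in\partial\cW^+$. We may therefore define
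\begin{equation}
I_k=\rho(\iota_k)=\bar\rho(\iota_k).
\end{equation}
These charges commute by (\ref{iota}). Each has a chiral density and an antichiral one, so it commutes with both supersymmetries. Since $\iota_1=\nu^{-1}\int u_2$ and $\iota_2=\nu^{-1}\int u_3$, equation (\ref{lift}) gives (\ref{I12}).

The fields $\Theta(I_k)$ and $\bar\Theta(I_k)$ are respectively chiral and antichiral, and both are densities of $kI_k$. Their difference is $\partial_kU_1$, because $\bar T-T=U_1'/\hbar$. It is thus of the form $kh_k'$ with $h_k\in\cW$, which is property (c). As in the classical argument of \cite{DG}, the field
\[
\bar\Theta(I_k)-k\bD Dh_k=\Theta(I_k)+kD\bD h_k
\]
is killed by $D$ and by $\bD$. It is then killed by $\partial$, and so vanishes. This proves $I_k=\sint h_k$.

We show below that $I_k\neq0$ at $\hbar=0$. We may then multiply $I_k$ by a rational function of $\hbar$, equal to $1$ at $\hbar=0$, so that its coordinates in a monomial basis of $F/\partial F$ become polynomials without common zero. No rescaling is needed for $k=1,2$. By (c), $h_k$ is then polynomial in $\hbar$. All the identities above can be specialized to any value of $\hbar$, and $I_k$ never vanishes. This proves (a).

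\para{Classical limit.}
We shall prove that, at $\hbar=0$,
\begin{equation}
\rho(\Lambda^0)=L^{-1},\qquad\bar\rho(\Lambda^0)=\bar L^{-1}.
\label{limit}
\end{equation}
Acting on pairs $(\psi,\bD\psi)$, the factors in (\ref{prod}) and their product become the matrices
\[
R_i=\begin{pmatrix}\partial+b_i&-\xi_i\\ f_i&\partial+b_i-p_i\end{pmatrix},\qquad
R_1\cdots R_r=\begin{pmatrix}\cL&\Gamma\\ [\bD\cL]&\cL+[\bD\Gamma]\end{pmatrix}.
\]
The lower right entries of their inverses are $\Delta_i^{-1}$ and $\Delta^{-1}$, where
\[
\Delta_i=\partial+b_i-p_i+f_i(\partial+b_i)^{-1}\xi_i,\qquad
\Delta=\cL+[\bD\Gamma]-[\bD\cL]\cL^{-1}\Gamma .
\]
The upper right and lower left entries of $R_i^{\pm1}$ have degrees $\epsilon_i$ and $-\epsilon_i$. Expanding $R_1\cdots R_r$ and $R_r^{-1}\cdots R_1^{-1}$, we see that $\cL$ and $\Delta^{-1}$ are triangular, with $\pi(\cL)=B$ and $\pi(\Delta^{-1})=\Delta_r^{-1}\cdots\Delta_1^{-1}$. The definition of $L$ and the second equation in (\ref{prod}) give
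\[
L\cL=\cL\partial+[\bD D\cL]-[\bD\cL]\cL^{-1}[D\cL]=\Delta\,(\partial+P_r).
\]
Thus $L^{-1}$ and $\bar L^{-1}$ are triangular, and
\begin{equation}
\pi(L^{-1})=BM_0,\qquad\pi(\bar L^{-1})=M_0B,\qquad M_0=(\partial+P_r)^{-1}\Delta_r^{-1}\cdots\Delta_1^{-1}.
\label{M0}
\end{equation}

It remains to check that $M$ tends to $M_0$. By (\ref{bos}) and $\binom\hbar l=(-1)^{l-1}\hbar/l+O(\hbar^2)$ for $l\ge1$, the factor $:\!(\partial+w)^\hbar\!:$ is regular at $\hbar=0$, with limit
\[
1+\sum_{l\ge1}(-1)^l\eta\,[(\partial+s)^{l-1}\xi]\,\partial^{-l}=1-\eta(\partial+s)^{-1}\xi=\bigl(1+\eta(\partial+b)^{-1}\xi\bigr)^{-1}.
\]
Since $z_{i-1}=s_i-p_i$, we have $(\partial+z_{i-1})\circ\eta_i=\eta_i(\partial+b_i)+f_i$, and so
\[
(\partial+z_{i-1})\bigl(1+\eta_i(\partial+b_i)^{-1}\xi_i\bigr)=\Delta_i .
\]
Hence $(\partial+w_i)^\hbar(\partial+z_{i-1})^\nu$ tends to $\Delta_i^{-1}$, and $(\partial+z_r)^\nu$ tends to $(\partial+P_r)^{-1}$. The classical injectivity of $\pi$ now gives (\ref{limit}).

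From (\ref{iota}) at $\lambda=-1$ we get $I_k=H_k$ at $\hbar=0$. This charge is nonzero. Indeed, take $p_1,q_1$ constant and all other fields zero. Then (\ref{M0}) gives $L=\partial+p_1q_1(\partial+p_1+q_1)^{-1}$, and $\res L^k=-k(-p_1)^kq_1+O(q_1^2)$.

By (\ref{agd}), the classical limit of $\partial_k$ acts as $\partial_kL=[(L^k)_+,L]$ and $\partial_k\bar L=[(\bar L^k)_+,\bar L]$. Let $E=\partial_k\cL-(L^k)_+\cL+\cL(\bar L^k)_+$. Differentiating $L\cL=\cL\bar L$, we find $LE=E\bar L$. Both $L$ and $\bar L$ have the form $\partial+O(\partial^{-1})$, so the leading coefficient of $E$ is a constant. It has positive weight, hence $E=0$, and we recover the flows (\ref{flows}).

\para{Hamiltonian structure.}
To complete (b), we check that the Miura map (\ref{miura}) takes the free field bracket to the bracket of \cite{DG}. Let $g$ be a test superfield, and set
\[
A=D\bD g,\qquad\bar A=\bD Dg,\qquad G_{a,b}=g\partial+[Dg]\bD+[\bD g]D+aA-b\bar A .
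\]
Inserting the covector $\partial^{-r}g$ in the bracket of \cite{DG}, one finds that the hamiltonian $\sint gU_1$ generates
\[
\delta\cL=g\partial\cL-\cL g\partial+(r+1)A\cL+\cL(r\bar A-A)+[Dg][\bD\cL]-[D\cL][\bD g].
\]
Equivalently, $\delta(D\cL\bD)=G_{r+1,0}\,D\cL\bD-D\cL\bD\,G_{0,r+1}$. In free fields, the same hamiltonian generates $\delta\chi_i=D\bD(g\chi_i)+iDg'$ and $\delta\eta_i=\bD D(g\eta_i)-(r+1-i)\bD g'$. This may be written
\[
\delta D_i=G_{r+1-i,i}D_i-D_iG_{r-i,i},\qquad
\delta\bD_i=G_{r+1-i,i-1}\bD_i-\bD_iG_{r+1-i,i},
\]
and these formulas also hold for $D_0$ and $\bD_{r+1}$. The variation of (\ref{miura}) then telescopes to the same result.

The two brackets therefore agree when one argument is $U_1$. Both are invariant under $D$, $\bD$ and the second flow, which is hamiltonian for each of them. By (\ref{flows}), $\partial_2U_l-2U_{l+1}'$ involves only the multiplets of $U_1,\dots,U_l$. By induction on $l$, the brackets agree on all fields.

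\para{The KP type hierarchy.}
The continuation argument used for $W[\lambda]$ also applies to the multiplets of the $U_l$, with $r$ in place of $m$. By (\ref{prod}), the coefficient of a free field monomial with ordered labels is a polynomial in these labels and in $r$. The binomial coefficients in (\ref{lin}) are polynomials in $i$ of distinct degrees, so the truncated ordered monomials are independent at $\hbar=0$ for every complex $r$. We obtain a vertex algebra $\cW[r]$, freely generated by infinitely many multiplets $U_l$. Its structure constants are rational in $(r,\hbar)$ and regular at $\hbar=0$ for every $r$. For $r=n-1$ it quantizes the KP type phase space of \cite{DG}, whose bracket is polynomial in $r$.

The fields $\rho(u_l)$, $\bar\rho(u_l)$ and $h_k$ are obtained from $U_1$ and $U_2$ by (\ref{lift}), (\ref{gen}) and (\ref{theta}), with constants which do not depend on $r$. They are thus defined in $\cW[r]$, and all the identities proved above hold there by continuation. The charge $I_k$ is nonzero, since the linear term of $H_k$ is $\sint U_k$. Hence {\it the KP type hierarchy of any order also has commuting supersymmetric quantum charges of all positive integer spins, with properties} (b) {\it and} (c). In this case their coefficients are rational functions of $\hbar$, regular at $\hbar=0$.

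\para{Examples.}
For $n=2$ we have $\cL=\partial+J$ with $J=p+q+\eta\xi$, and $I_2=-\frac12\sint(JJ)$. The diagonal part of the chiral Lax operator is
\[
:\!(\partial+p+q+j)\,(\partial+p)^{-1-\hbar}\,(\partial+p+q-j/\hbar)^{\hbar}\,(\partial+q)^{-1-\hbar}\!:\,,
\]
and the $I_k$ quantize the $a=4$ KdV hierarchy. For $n=3$ they quantize the $N=2$ Boussinesq hierarchy with $\alpha=5/2$ of \cite{BIKP}, which belongs to the third family \cite{BKS}.

\end{document}
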